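\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Vt}{\operatorname{Vert}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Zm}{\mathbb{Z}_{\geq0}^m}

\title{A Short Proof of the Fundamental Theorem of Tropical Partial
Differential Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
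{\let\thefootnote\relax\footnotetext{
\emph{2020 Mathematics Subject Classification.} 12H05, 14T10, 14T90.\\
\emph{Keywords and phrases.} Tropical Differential Equations, Formal Power
Series, Vertex Sets, Nullstellensatz.}}

\begin{abstract}
Tropical Differential Algebraic Geometry studies power series solutions of
differential equations through their supports. Its Fundamental Theorem says
that, over an uncountable algebraically closed field of characteristic zero,
the supports of the solutions of a differential ideal are exactly the
solutions of its tropicalization. We give a direct proof for any number of
derivations. A tropical solution is lifted by choosing one maximal ideal in a
ring of Laurent polynomials, with no differential basis theorem, no truncation
and no approximation theorem. A single lemma on vertex sets reduces the
opposite inclusion to the cancellation of lowest terms.
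\end{abstract}

\section{Introduction}

Let $K$ be an uncountable algebraically closed field of characteristic zero,
let $m,n\geq1$, and let $G$ be a differential ideal of
\[R_{m,n}=K[[t_1,\ldots,t_m]]\{x_1,\ldots,x_n\}.\]
The tropical differential equations of Grigoriev~\cite{Gri17} impose
combinatorial conditions on the supports of the solutions of $G$. The
Fundamental Theorem asserts that these conditions are also sufficient:
\[\Supp(\Sol(G))=\Sol(\trop(G)).\]
It was proven for $m=1$ by Aroca, Garay and Toghani~\cite{AGT16}, and for all
$m$ by Falkensteiner, Garay-L\'opez, Haiech, Noordman, Toghani and
Boulier~\cite{FGH20}. Descriptions by initial ideals were added
in~\cite{FT22,FGH23}.

\medskip
The proofs known to us pass through an approximation theorem: if every finite
truncation of the system can be solved with a prescribed support $S$, then so
can the system itself. In~\cite{FGH20}, a differential basis theorem first
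replaces $G$ by a finite system. The approximation theorem is then proven with
an ultrapower, following Denef and Lipshitz~\cite{DL84}, and a descent to $K$.
Finally, Hilbert's Nullstellensatz is applied to an unsolvable truncation, and
the resulting identity is lifted to $G$. Boulier, Falkensteiner, Noordman and
Le\'on S\'anchez~\cite{BFNL21} sharpen the approximation theorem in order to
weaken the hypothesis on $K$. Gallinaro and Mereta~\cite{GM23} treat valued
fields by means of a model-theoretic version of it.

\medskip
In this paper we show that the approximation theorem can be left out. Set $t=0$,
and set to zero every derivative that $S$ requires to vanish at the origin.
This is a surjective ring homomorphism, so the image of the whole of $G$ is an
ideal. If $S$ is a tropical solution, this ideal contains no monomial. It
therefore has a zero with non-zero coordinates, and these are the Taylor data
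of a solution with support $S$. The basis theorem, the truncations, the
ultrapower and the finite Nullstellensatz identity all disappear. For the
opposite inclusion, one lemma replaces the calculus of Newton polygons
in~\cite[Lemmas 3.1, 3.2, 3.4 and 4.3]{FGH20}, including the product formula
quoted there. The only tools we take for granted are Dickson's lemma, the
existence of maximal ideals and the most basic facts on convex hulls.

\medskip
Several ingredients are borrowed. Passing to Taylor coefficients and testing
the tropical condition at the origin come from~\cite{AGT16,FGH20}.
Lemma~\ref{L_null} is a form of the Nullstellensatz in countably many
variables~\cite{Lang52}, with its classical proof. That proof, applied to
essentially the same quotient of a Laurent polynomial ring, is the descent step
in~\cite[Proposition 6.3]{FGH20}. Our observation is that the tropical
condition shows at once that this ring is non-zero, which makes the surrounding
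steps unnecessary. Detecting vertices by linear forms is standard in convexity.
In tropical differential algebra, rationally independent weights are used
in~\cite{GM23} and monomial orders in~\cite{BFGN23}.

\medskip
Section~\ref{S_DA} fixes the notation from differential algebra.
Sections~\ref{S_V} and~\ref{S_PS} describe vertex sets and supports by means of
weights. Section~\ref{S_TDP} defines tropical solutions and proves the first
inclusion. The Fundamental Theorem is Theorem~\ref{T_main}, whose proof is
completed in Section~\ref{S_FT}. Section~\ref{S_Ex} discusses the hypothesis
on the field.

\medskip
From now on $K$ is any field of characteristic zero, and further hypotheses are
stated where they are needed. We write $\mathcal{P}(X)$ for the set of subsets
of $X$, and $e_1,\ldots,e_m$ for the standard basis of $\mathbb{R}^m$.

\section{Partial differential algebra}
\label{S_DA}

Put $R_m=K[[t_1,\ldots,t_m]]$. For $J=(j_1,\ldots,j_m)\in\Zm$ we write
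\[t^J=t_1^{j_1}\cdots t_m^{j_m},\qquad J!=j_1!\cdots j_m!,\qquad
\Theta(J)=\Bigl(\frac{\partial}{\partial t_1}\Bigr)^{j_1}\cdots
\Bigl(\frac{\partial}{\partial t_m}\Bigr)^{j_m}.\]
If $\psi|_{t=0}$ denotes the constant term of $\psi\in R_m$, then
\begin{equation}\label{E_taylor}
\psi=\sum_{J\in\Zm}(\Theta(J)\psi)|_{t=0}\,\frac{t^J}{J!}.
\end{equation}

The ring $R_{m,n}$ of \textbf{differential polynomials} is the polynomial ring
over $R_m$ in the variables $x_{i,J}$, where $1\leq i\leq n$ and $J\in\Zm$. The
derivations extend to it by $\partial x_{i,J}/\partial t_k=x_{i,J+e_k}$, and an
ideal closed under them is a \textbf{differential ideal}. Each $P\in R_{m,n}$
has a unique expression
\begin{equation}\label{E_P}
P=\sum_{M\in\Delta}\alpha_ME_M,\qquad E_M=\prod_{i,J}x_{i,J}^{M_{i,J}},
\end{equation}
with finitely many distinct monomials $E_M$ and non-zero $\alpha_M\in R_m$. We
count $1$ as a monomial. When $M$ is given, sums and products over $i,J$ run
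over the finitely many pairs with $M_{i,J}>0$.

\medskip
For $\varphi\in R_m^n$, the series $P(\varphi)$ results from replacing each
$x_{i,J}$ by $\Theta(J)\varphi_i$. The Leibniz rule gives
\begin{equation}\label{E_chain}
\Theta(I)\bigl(P(\varphi)\bigr)=(\Theta(I)P)(\varphi)
\qquad\text{for all }I\in\Zm.
\end{equation}
The set of \textbf{solutions} of $G\subseteq R_{m,n}$ is
$\Sol(G)=\{\varphi\in R_m^n: P(\varphi)=0\text{ for all }P\in G\}$.

\section{Vertex sets and weights}
\label{S_V}

We use the definitions of~\cite{FGH20}. The \textbf{Newton polygon} of
$X\subseteq\Zm$ is
\[\mathcal{N}(X)=\conv(X+\Zm)=\conv(X)+\mathbb{R}_{\geq0}^m,\]
where $+$ is the Minkowski sum. A \textbf{vertex set} is a set of the form
\[\Vt X=\{J\in X: J\notin\mathcal{N}(X\setminus\{J\})\}.\]
The tropical operations are $X\oplus Y=\Vt(X\cup Y)$ and $X\odot Y=\Vt(X+Y)$.
An empty tropical sum is $\emptyset$ and an empty tropical product is $\{0\}$.

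\begin{definition}
A \textbf{weight} is a vector $w\in\mathbb{R}_{>0}^m$ whose coordinates are
linearly independent over $\mathbb{Q}$. The \textbf{order} of $X\subseteq\Zm$
with respect to $w$ is
\[\ord_wX=\min\{w\cdot J: J\in X\},\qquad \ord_w\emptyset=\infty.\]
\end{definition}

The minimum exists because only finitely many $J\in\Zm$ have $w\cdot J$ below a
given bound. The map $J\mapsto w\cdot J$ is injective on $\Zm$, so
\begin{equation}\label{E_member}
w\cdot J=\ord_wX\quad\Longrightarrow\quad J\in X.
\end{equation}
Weights are dense in $\mathbb{R}_{>0}^m$, since only countably many hyperplanes
are excluded.

\begin{lemma}\label{L_vert}
Let $X\subseteq\Zm$ and $J\in\Zm$. Then $J\in\Vt X$ if and only if
$w\cdot J=\ord_wX$ for some weight $w$.
\end{lemma}

\begin{proof}
If $w\cdot J=\ord_wX$, then $J\in X$, and all other points of $X$ lie in the
half-space $\{v: w\cdot v>w\cdot J\}$. This half-space is convex and stable
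under adding $\Zm$. So it contains $\mathcal{N}(X\setminus\{J\})$, and it does
not contain $J$.

Conversely, let $J\in\Vt X$. Dickson's lemma~\cite[Chapter 2, \S4]{CLO} says
that every subset of $\Zm$ is contained in $B+\Zm$ for one of its finite
subsets $B$. Choose such a $B$ for $X\setminus\{J\}$, and put
\[U=\{I-J: I\in B\}\cup\{e_1,\ldots,e_m\}.\]
A convex combination $\sum_I\lambda_I(I-J)+\sum_k\mu_ke_k$ cannot be zero.
Otherwise $\sum_I\lambda_I>0$, and dividing by this sum would give
$J\in\conv(B)+\mathbb{R}_{\geq0}^m\subseteq\mathcal{N}(X\setminus\{J\})$. Hence
the point $w$ of the compact set $\conv(U)$ nearest to the origin satisfies
$w\cdot u\geq w\cdot w>0$ for all $u\in U$. In particular its coordinates are
positive. The finitely many inequalities $w\cdot u>0$ survive when $w$ is
replaced by a nearby weight. Then $w\cdot I>w\cdot J$ for all $I\in B$, and
thus for all $I\in X\setminus\{J\}$.
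\end{proof}

\begin{corollary}\label{C_ord}
For all $X,Y\subseteq\Zm$ and every weight $w$, we have
$\ord_w\Vt X=\ord_wX$, and consequently
\begin{align*}
\ord_w(X\oplus Y)&=\min(\ord_wX,\ord_wY),\\
\ord_w(X\odot Y)&=\ord_wX+\ord_wY.
\end{align*}
\end{corollary}

\begin{proof}
We have $\Vt X\subseteq X$. If $X\neq\emptyset$, the point of $X$ that
minimizes $w\cdot J$ lies in $\Vt X$ by Lemma~\ref{L_vert}. For the last two
formulas, apply this to $X\cup Y$ and $X+Y$.
\end{proof}

By the lemma and the corollary, a vertex set $T$ is determined by its orders:
\begin{equation}\label{E_recover}
T=\{J\in\Zm: w\cdot J=\ord_wT\text{ for some weight }w\}.
\end{equation}
In particular, $\oplus$ and $\odot$ inherit associativity and distributivity
from $\min$ and~$+$.

\section{Power series and their supports}
\label{S_PS}

The \textbf{support} of $\psi=\sum_Jc_Jt^J\in R_m$ is
$\Supp\psi=\{J: c_J\neq0\}$. Supports of tuples are taken componentwise. We put
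\[\trop(\psi)=\Vt(\Supp\psi),\qquad \ord_w\psi=\ord_w(\Supp\psi).\]
A non-zero series has a unique term of lowest order, and the lowest term of a
product is the product of the lowest terms. Hence
\begin{equation}\label{E_mult}
\ord_w(\psi_1\psi_2)=\ord_w\psi_1+\ord_w\psi_2.
\end{equation}
The \textbf{tropical derivative} of $X\subseteq\Zm$ with respect to $J\in\Zm$
is the set $\Theta_{\trop}(J)X=\{I\in\Zm: I+J\in X\}$. In characteristic zero,
termwise differentiation shows that
\begin{equation}\label{E_supp}
\Supp(\Theta(J)\psi)=\Theta_{\trop}(J)\Supp\psi.
\end{equation}

\section{Tropical differential polynomials and their solutions}
\label{S_TDP}

Let $P$ be as in~\eqref{E_P}. Its \textbf{tropicalization} is the formal
expression
\[\trop(P)=\bigoplus_{M\in\Delta}\trop(\alpha_M)\odot
\bigodot_{i,J}x_{i,J}^{\odot M_{i,J}}.\]
At a tuple $S=(S_1,\ldots,S_n)\in\mathcal{P}(\Zm)^n$, the term indexed by $M$
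takes the value
\[T_M(S)=\trop(\alpha_M)\odot
\bigodot_{i,J}\Vt\bigl(\Theta_{\trop}(J)S_i\bigr)^{\odot M_{i,J}},\]
and $\trop(P)(S)$ is the vertex set $\bigoplus_{M\in\Delta}T_M(S)$.

\begin{definition}[\cite{FGH20}]
The tuple $S$ is a \textbf{solution} of $\trop(P)$ if each point of
$\trop(P)(S)$ lies in $T_M(S)$ for at least two different $M\in\Delta$. For
$G\subseteq R_{m,n}$, the set $\Sol(\trop(G))$ consists of the common solutions
of all $\trop(P)$ with $P\in G$.
\end{definition}

By Corollary~\ref{C_ord}, every weight $w$ satisfies
\begin{align}
\ord_wT_M(S)&=\ord_w\alpha_M+
\sum_{i,J}M_{i,J}\ord_w\bigl(\Theta_{\trop}(J)S_i\bigr),\label{E_term}\\
\ord_w\trop(P)(S)&=\min_{M\in\Delta}\ord_wT_M(S).\label{E_min}
\end{align}
Both inclusions of the Fundamental Theorem rest on these two formulas.

\begin{proposition}\label{P_easy}
Let $P\in R_{m,n}$ and $\varphi\in R_m^n$. If $P(\varphi)=0$, then
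$S=\Supp\varphi$ is a solution of $\trop(P)$.
\end{proposition}

\begin{proof}
Let $I\in\trop(P)(S)$. By~\eqref{E_recover} and~\eqref{E_min}, there is a
weight $w$ with $w\cdot I=\min_M\ord_wT_M(S)$. By~\eqref{E_mult},
\eqref{E_supp} and~\eqref{E_term},
\[\ord_wT_M(S)=\ord_w\bigl(\alpha_ME_M(\varphi)\bigr)
\qquad\text{for all }M\in\Delta.\]
The series $\alpha_ME_M(\varphi)$ add up to zero. Their least order $w\cdot I$
is therefore attained for at least two indices $M$, since otherwise the lowest
term could not cancel. For these indices, $I\in T_M(S)$ by~\eqref{E_member}.
\end{proof}

\section{The Fundamental Theorem}
\label{S_FT}

\begin{thm}[Fundamental Theorem, {\cite[Theorem 6.1]{FGH20}}]\label{T_main}
Assume that the field $K$ of characteristic zero is uncountable and
algebraically closed. Then every differential ideal $G\subseteq R_{m,n}$
satisfies
\[\Supp(\Sol(G))=\Sol(\trop(G)).\]
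\end{thm}

The proof needs one homomorphism and two lemmas. For
$S\in\mathcal{P}(\Zm)^n$, define a ring homomorphism
\[\pi_S\colon R_{m,n}\longrightarrow A_S=K[x_{i,J}: 1\leq i\leq n,\ J\in S_i]\]
by
\[\pi_S(\alpha)=\alpha|_{t=0}\quad\text{for }\alpha\in R_m,\qquad
\pi_S(x_{i,J})=\begin{cases}x_{i,J}&\text{if }J\in S_i,\\
0&\text{if }J\notin S_i.\end{cases}\]
It is surjective, so it maps ideals onto ideals.

\begin{lemma}\label{L_origin}
If $S$ is a solution of $\trop(P)$, then $\pi_S(P)$ is not a monomial.
\end{lemma}

\begin{proof}
Fix any weight. A subset of $\Zm$ contains $0$ exactly when its order is zero,
and all summands in~\eqref{E_term} are non-negative. So $0\in T_M(S)$ if and
only if $\alpha_M|_{t=0}\neq0$ and $J\in S_i$ for every variable $x_{i,J}$ of
$E_M$. This is also the condition for $\pi_S(\alpha_ME_M)\neq0$. Therefore
\[\pi_S(P)=\sum_{M\,:\,0\in T_M(S)}\alpha_M|_{t=0}\,E_M,\]
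with non-zero coefficients and distinct monomials. If $\pi_S(P)$ were a
monomial, then $0$ would lie in $T_M(S)$ for exactly one $M$. It would also lie
in $\trop(P)(S)$ by~\eqref{E_min}, so $S$ would not be a solution.
\end{proof}

\begin{lemma}\label{L_null}
Let $K$ be uncountable and algebraically closed, and let $A$ be a polynomial
ring over $K$ in at most countably many variables. An ideal
$\mathfrak{a}\subseteq A$ that contains no monomial has a zero with all
coordinates in $K\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $L$ be the ring of Laurent polynomials in the same variables. If
$1\in\mathfrak{a}L$, clearing denominators would give a monomial in
$\mathfrak{a}$. So $\mathfrak{a}L$ lies in a maximal ideal $\mathfrak{m}$ of
$L$. The field $F=L/\mathfrak{m}$ is spanned over $K$ by the images of the
countably many Laurent monomials.

Any $u\in F\setminus K$ would be transcendental over $K$. The uncountably many
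rational functions $1/(u-c)$ with $c\in K$ have distinct poles, so they would
be linearly independent elements of $F$, which is impossible. Hence $F=K$. The
images of the variables in $F$ are units, and they form a zero of
$\mathfrak{a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Proposition~\ref{P_easy} gives the inclusion $\subseteq$.

Let $S\in\Sol(\trop(G))$. By Lemma~\ref{L_origin}, the ideal $\pi_S(G)$ of
$A_S$ contains no monomial. By Lemma~\ref{L_null}, it has a zero $a=(a_{i,J})$
with $a_{i,J}\in K\setminus\{0\}$ for all $i$ and all $J\in S_i$. Put
\[\varphi_i=\sum_{J\in S_i}a_{i,J}\frac{t^J}{J!},\qquad 1\leq i\leq n.\]
Then $\Supp\varphi=S$. The constant term of $\Theta(J)\varphi_i$ is $a_{i,J}$
if $J\in S_i$, and zero otherwise. Hence
\[Q(\varphi)|_{t=0}=\pi_S(Q)(a)=0\qquad\text{for all }Q\in G.\]
Given $P\in G$, apply this to $Q=\Theta(I)P\in G$ for every $I\in\Zm$.
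By~\eqref{E_chain}, all derivatives of $P(\varphi)$ have constant term zero, so
$P(\varphi)=0$ by~\eqref{E_taylor}. Thus $\varphi\in\Sol(G)$.
\end{proof}

\section{Remarks and an example on the Fundamental Theorem}
\label{S_Ex}

The size of $K$ entered only through Lemma~\ref{L_null}. We record what the
proof gives beyond the statement, and why some condition on $K$ is necessary.

\begin{remark}
Under the hypotheses of Theorem~\ref{T_main}, we have shown that $S$ is the
support of a solution of $G$ if and only if $\pi_S(G)$ contains no monomial.
This resembles the criteria by initial ideals in~\cite{FT22,FGH23}. Taking
initial forms is not additive, however, whereas $\pi_S$ is a ring homomorphism.
\end{remark}

\begin{remark}
The refinement of~\cite{BFNL21}, in which a condition on the transcendence
degree replaces uncountability, also follows without approximation. Suppose
that $G$ is generated as a differential ideal by a set $\Sigma$ with
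coefficients in $K_0[[t_1,\ldots,t_m]]$, and that $K$ is algebraically closed
of infinite transcendence degree over its subfield $K_0$.

Let $S\in\Sol(\trop(G))$. The ideal $\pi_S(G)$ is generated by the polynomials
$\pi_S(\Theta(I)P)$ with $P\in\Sigma$ and $I\in\Zm$, whose coefficients lie in
$K_0$. By Lemma~\ref{L_origin}, they generate a proper ideal in the ring of
Laurent polynomials over $K_0$. The residue field of a maximal ideal containing
them is countably generated over $K_0$, so it embeds into $K$ over $K_0$. The
images of the variables form a zero of $\pi_S(G)$ with non-zero coordinates,
and the proof ends as before.
\end{remark}

Counterexamples over countable fields appear in~\cite[Section 7]{FGH20} and,
for linear equations, in~\cite{ABF23}. The following one is in the spirit of
the latter.

\begin{example}
Let $K=\{c_0,c_1,\ldots\}$ be countable, let $m=n=1$, and put
$g=\sum_jc_jt^j$. Let $G$ be the differential ideal generated by
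\[P=\frac{d}{dt}\bigl((1-t)(x-g)\bigr).\]
Over any field $K'\supseteq K$, the solutions of $G$ are the series
\[g-\frac{c}{1-t}=\sum_{j\geq0}(c_j-c)t^j,\qquad c\in K'.\]
Such a series has support $\mathbb{Z}_{\geq0}$ exactly when $c\notin K$.
Extending the field does not change the tropicalization of an element of $G$.
So Proposition~\ref{P_easy}, applied over a proper extension $K'$, shows that
$\mathbb{Z}_{\geq0}\in\Sol(\trop(G))$, although no solution over $K$ has this
support. The conclusion of Theorem~\ref{T_main} thus fails for every countable
$K$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABF23}
F.~Aroca, L.~Bossinger, S.~Falkensteiner, C.~Garay L\'opez,
L.~R. Gonz\'alez-Ram\'irez and C.~V. Valencia Negrete.
Infinite matroids in tropical differential algebra. arXiv:2305.04784.

\bibitem{AGT16}
F.~Aroca, C.~Garay and Z.~Toghani.
The fundamental theorem of tropical differential algebraic geometry.
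\emph{Pacific J. Math.}, 283(2):257--270, 2016.

\bibitem{BFGN23}
L.~Bossinger, S.~Falkensteiner, C.~Garay-L\'opez and M.~P. Noordman.
Tropical initial degeneration for systems of algebraic differential equations.
arXiv:2309.10761.

\bibitem{BFNL21}
F.~Boulier, S.~Falkensteiner, M.~P. Noordman and O.~Le\'on S\'anchez.
On the relationship between differential algebra and tropical differential
algebraic geometry. In \emph{Computer Algebra in Scientific Computing (CASC
2021)}. Springer, 2021.

\bibitem{CLO}
D.~Cox, J.~Little and D.~O'Shea.
\emph{Ideals, Varieties, and Algorithms}. Springer, 1992.

\bibitem{DL84}
J.~Denef and L.~Lipshitz.
Power series solutions of algebraic differential equations.
\emph{Math. Ann.}, 267:213--238, 1984.

\bibitem{FGH23}
S.~Falkensteiner, C.~Garay-L\'opez, M.~Haiech, M.~P. Noordman, F.~Boulier and
Z.~Toghani. On initials and the fundamental theorem of tropical partial
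differential algebraic geometry. \emph{J. Symbolic Comput.}, 115:53--73, 2023.

\bibitem{FGH20}
S.~Falkensteiner, C.~Garay-L\'opez, M.~Haiech, M.~P. Noordman, Z.~Toghani and
F.~Boulier. The fundamental theorem of tropical partial differential algebraic
geometry. In \emph{Proceedings of ISSAC 2020}, pages 178--185. Results are
numbered as in arXiv:2002.03041.

\bibitem{FT22}
A.~Fink and Z.~Toghani.
Initial forms and a notion of basis for tropical differential equations.
\emph{Pacific J. Math.}, 318(2):453--468, 2022.

\bibitem{GM23}
F.~Gallinaro and S.~Mereta.
The fundamental theorem of tropical differential algebra over nontrivially
valued fields and the radius of convergence of nonarchimedean differential
equations. arXiv:2303.12124.

\bibitem{Gri17}
D.~Grigoriev. Tropical differential equations.
\emph{Adv. in Appl. Math.}, 82:120--128, 2017.

\bibitem{Lang52}
S.~Lang. Hilbert's Nullstellensatz in infinite-dimensional space.
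\emph{Proc. Amer. Math. Soc.}, 3:407--410, 1952.

\end{thebibliography}

\end{document}
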